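\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\Q}{\mathbb{Q}}
\providecommand{\CP}{\mathbb{CP}}
\providecommand{\F}{\mathcal{F}}
\providecommand{\Spin}{\textnormal{Spin}}
\providecommand{\Ker}{\textnormal{Ker}}
\providecommand{\rk}{\textnormal{rk}}
\providecommand{\ch}{\textnormal{ch}}
\providecommand{\PD}{\textnormal{PD}}
\providecommand{\St}{\textnormal{St}}
\providecommand{\Sq}{\textnormal{Sq}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Def}{Definition}[section]

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{3cm}
\centerline{\bf \LARGE Which K-theory charges are carried}
\vskip 0.5cm
\centerline{\bf \LARGE by smooth D-branes?}
\vskip 3cm
\centerline{\bf Abstract}
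\vskip 0.5cm

Ferrari Ruffino and Savelli proved that the Gysin charge of a smooth D-brane represents the class reached by its cycle in the Atiyah-Hirzebruch spectral sequence. We find the exact range in which the converse holds, i.e.\ in which every class of the last step comes from a smooth anomaly-free world-volume, of the corresponding dimension $m$ and codimension $k$, mapped to space-time. For arbitrary $H$-flux the range is $k \leq 2$ or $m \leq 6$. For vanishing flux it is $k \leq 8$ or $m \leq 19$. In ten dimensions the only exception is therefore the D6-brane in the presence of flux, and we compute its complete obstruction, which consists of two independent classes of order three. We also prove that, in ten dimensions and with any flux, a D$p$-brane can be chosen embedded for $p \leq 5$, but not always for $p = 6, 7, 8$.
\end{titlepage}

\tableofcontents

\section{Introduction}

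A D-brane of type II superstring theory can be given a K-theoretical charge in two ways. One can push its gauge bundle forward to space-time with the Gysin map \cite{MM}, or one can follow the Poincar\'e dual of its cycle through the Atiyah-Hirzebruch spectral sequence (AHSS) \cite{AH, MMS}. Ferrari Ruffino and Savelli \cite{FS} related the two procedures when the $B$-field vanishes. If $i: Y \rightarrow X$ is a compact submanifold of codimension $k$, with spin$^{c}$ normal bundle and a gauge bundle $E$, their theorem reads:
\begin{equation}\label{Direct}
	\{\PD_{X}[\rk\,E \cdot Y]\} = [i_{!}(E)] \in E^{k,\,0}_{\infty}(X) \; .
\end{equation}
The formula was extended to every multiplicative cohomology theory in \cite{F}.

Equation \eqref{Direct} starts from a brane. It does not say whether a given class of $E^{k,\,0}_{\infty}$, or a given representative of it, belongs to any smooth brane of codimension $k$. The two classifications describe the same objects only when this converse holds. We determine exactly when it does, both with and without $H$-flux. Let $m = \dim X - k$, and let us first allow the world-volume to be mapped to $X$ by any smooth map. The results are the following.
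\begin{itemize}
	\item For $H = 0$, the converse of \eqref{Direct} holds on all closed spin manifolds if and only if $k \leq 8$ or $m \leq 19$. The first counterexample has dimension $29$. We also find the exact range in which \emph{every} representative is a Gysin charge (theorem \ref{Untwisted}).
	\item For arbitrary $H$, the converse holds if and only if $k \leq 2$ or $m \leq 6$ (theorem \ref{Twisted}). In ten dimensions it fails only for D6-branes.
	\item For $m = 7$, a surviving class $x$ comes from a brane if and only if:
	\[\beta P^{1}x = 0 \qquad \textnormal{and} \qquad x \cup P^{1}H_{0} = 0 \; ,
	\]
	where $P^{1}$ is the Steenrod power mod $3$, $\beta$ is the integral Bockstein map and $H_{0}$ is the primitive part of the flux (theorem \ref{DSix}). Each condition can fail while the other one holds.
	\item In ten dimensions, for any $H$, a D$p$-brane with $p \leq 5$ can be chosen embedded. This is false for $p = 6, 7, 8$ (theorem \ref{Embedded}).
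\end{itemize}

Section 2 states the problem and compares it with earlier work. Sections 3 and 4 prepare the tools, from bordism and from the spectral sequence respectively. The theorems are stated and proved in section 5, and section 6 collects their consequences.

\section{Physical motivations}

We work in the euclidean and compact setting of \cite{FS}. Space-time is a closed connected spin manifold $X$ of dimension $n$, which we call $S$ when $n = 10$. The flux is a map $H: X \rightarrow K(\Z, 3)$, and we use the same letter for its cohomology class. Coefficients are integral unless specified, and $\Z_{q} = \Z/q\Z$. We always put $n = k + m$, so that a D$p$-brane has $m = p+1$.

\subsection{Branes and their charges}

For a map $f: Y \rightarrow X$ of oriented manifolds, let $\nu_{f} = f^{*}TX - TY$ and $\tau_{f} = f^{*}H + W_{3}(\nu_{f})$. A single brane is free of the Freed-Witten anomaly when $\tau_{f}$ is trivial \cite{FW}. A stack of branes can also be consistent with a non-trivial $\tau_{f}$, if it carries a twisted bundle \cite{Kapustin}. We include both cases.

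\begin{Def} A \emph{brane} of codimension $k$ is a triple $(Y, f, \xi)$, where $Y$ is a closed oriented $m$-manifold, possibly disconnected, $f: Y \rightarrow X$ is smooth and $\xi \in K^{0}(Y, \tau_{f})$. Its \emph{charge} and its \emph{density} are:
	\[f_{!}(\xi) \in K^{k}(X, H) \qquad\qquad f_{*}(\rk\,\xi) \in H^{k}(X)
\]
where $f_{!}$ and $f_{*}$ are the Gysin maps in twisted K-theory \cite{CW} and in cohomology. The brane is \emph{elementary} if $\tau_{f}$ is trivialized and $\xi = 1$. It is \emph{embedded} if $f$ is an embedding.
\end{Def}

The density is the Poincar\'e dual of the cycle $Y$, each component being weighted by the rank of $\xi$. Our counterexamples exclude all branes in this wide sense.

\subsection{The converse problem}

For $X^{j}$ the $j$-skeleton of $X$ and $u$ the Bott element, the last step of the twisted AHSS \cite{AS} is:
	\[E^{k,\,0}_{\infty} \simeq \F^{k} / u\F^{k+2} \qquad\qquad \F^{k} = \Ker\bigl(K^{k}(X, H) \longrightarrow K^{k}(X^{k-1}, H)\bigr) \; .
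\]
A class $x \in H^{k}(X)$ \emph{survives} if all the differentials vanish on it. In this case we denote by $\{x\}$ the class it reaches in $E^{k,\,0}_{\infty}$, which may be zero. There are three natural forms of the converse of \eqref{Direct}, all referring to branes of codimension $k$:
\begin{itemize}
	\item[(A)] every class of $E^{k,\,0}_{\infty}$ contains the charge of a brane;
	\item[(B)] every surviving class of $H^{k}(X)$ is the density of a brane;
	\item[(C)] every element of $\F^{k}$ is the charge of a brane.
\end{itemize}
Both (B) and (C) imply (A). When (A) fails, the spectral sequence allows a D$p$-brane charge which no smooth anomaly-free D$p$-brane carries.

\subsection{Earlier results}

The geometric cycles of Baum and Douglas \cite{BD}, and their twisted version due to Wang \cite{Wang}, describe K-theory classes by branes whose dimension is fixed only mod $2$. Here the dimension is prescribed. With prescribed dimension but no anomaly condition we get Steenrod's problem, studied by Thom \cite{Thom}. Its embedded and immersed forms are treated in \cite{BHK, CG}, and for local coefficients in \cite{GJS}. Crowley, Grant and Upmeier \cite{CGU} have recently proved Thom's claim that six-dimensional classes are represented by oriented submanifolds. Such submanifolds need not satisfy the Freed-Witten condition, but the secondary obstruction of \cite{CGU} will reappear in our treatment of D5-branes.

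The closest work in the physical literature is that of Evslin and Sati \cite{ES}. For $H = 0$ they singled out D6-branes, using two examples of Bohr, Hanke and Kotschick \cite{BHK}. On $Sp(2)$ there is a surviving class which is not dual to a submanifold, although it is dual to an immersion \cite{CG}. On a product of two lens spaces there is a non-representable class, which however does not survive. They left open the case with flux. Our D6-brane counterexamples are built from these two manifolds.

The comparison between complex bordism and connective K-theory goes back to Conner and Floyd \cite{CF}. Conner and Smith \cite{CS} and Johnson and Wilson \cite{JW} related the surjectivity of the comparison map to the projective dimension of bordism modules. For $H = 0$, our bounds on the codimension are essentially a consequence of Wilson's splitting theorem \cite{Wilson}, and the prime $2$ is covered by \cite{ABP}. To our knowledge, the bound $m \leq 19$, the exact ranges, the D6-brane criterion and the embedding theorem with flux are new.

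\section{Useful notions of K-theory and bordism}

\subsection{Twisted theories and Gysin map}

Let $M = M\Spin^{c}$ be the spin$^{c}$ bordism spectrum, $K$ the complex K-theory spectrum and $ku$ its connective cover, with $\pi_{*}ku = \Z[u]$. We have ring maps:
	\[\mu: M \longrightarrow ku \qquad\quad \kappa: ku \longrightarrow K \qquad\quad \lambda: ku \longrightarrow H\Z \; .
\]
Here $\mu$ is the Atiyah-Bott-Shapiro orientation, normalized to be the Todd orientation on complex bundles, so that $\mu[\CP^{1}] = u$. The fiber of $\lambda$ is $u: \Sigma^{2}ku \rightarrow ku$. We use the following standard facts \cite{Wald, Wang, ABG, HJ}; see also \cite{DY}, section 1.
\begin{itemize}
	\item Every $M$-module spectrum $h$ gives twisted groups $h^{*}(X, H)$ and $h_{*}(X, H)$, for any space $X$ over $K(\Z,3)$. They are natural and exact in $h$, and their AHSS has constant coefficients $\pi_{*}h$. For $h = K$ we get the usual twisted K-theory, with its products \cite{HS}. For $h = MSO$ and $h = H\Z$ the twist is trivial.
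	\item There are Gysin maps $f_{!}: h^{0}(Y, \tau_{f}) \rightarrow h^{k}(X, H)$ and, for $X$ closed and spin, a Poincar\'e duality $h^{k}(X, H) \simeq h_{m}(X, H)$. Both are natural in $h$.
	\item $M^{k}(X, H) \simeq M_{m}(X, H)$ is the bordism group of elementary branes, the class of $(Y, f, 1)$ being $f_{!}(1)$. Relative bordism groups are represented by manifolds with boundary.
\end{itemize}

The cofiber $\overline{K}$ of $\kappa$ has homotopy in degrees $-2, -4, \ldots$, hence the AHSS for $\overline{K}{}^{j}$ involves only $H^{j-2}, H^{j-4}, \ldots$. In particular $ku^{0} = K^{0}$, and $\kappa$ identifies $ku^{2}$ with the classes of rank zero in $K^{2}$. A brane therefore has a \emph{connective charge} $z = f_{!}(\xi) \in ku^{k}(X, H)$. Its charge is $\kappa z$ and its density is $\lambda z$.

\subsection{Operations mod 3}

We write $\St = \beta P^{1}: H^{j}(X) \rightarrow H^{j+5}(X)$, leaving the reduction mod $3$ understood. Up to sign, this is the first Postnikov invariant both of $MSO$ \cite{Thom} and of $ku$ localized at $3$. Thus, for $H = 0$ and at the prime $3$, we have $d_{3} = 0$ and $d_{5} = \pm\St$.

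The Milnor operations $Q_{0}, Q_{1}, Q_{2}$ are derivations of $H^{*}(X, \Z_{3})$ of degrees $1, 5, 17$, and $\St$ reduces to $\pm Q_{1}$. The mod $3$ cohomology of $MSO$ and of $M$ is concentrated in even degrees. Since a density comes from $MSO^{k}(X)$, we get Thom's condition:
\begin{equation}\label{ThomCondition}
	Q_{j}\bigl(f_{*}(\rk\,\xi)\bigr) = 0 \; .
\end{equation}
The lens space $L^{2r+1} = S^{2r+1}/\Z_{3}$ is spin. Its mod $3$ cohomology is $\Lambda(a) \otimes \Z_{3}[b]/(b^{r+1})$, with $\deg a = 1$, $Q_{j}a = b^{3^{j}}$ and $Q_{j}b = 0$.

\subsection{The first obstruction}

Let $J$ be the fiber of $\mu$. We have an exact sequence:
	\[M^{k}(X, H) \overset{\mu}\longrightarrow ku^{k}(X, H) \overset{\delta}\longrightarrow J^{k+1}(X, H) \; .
\]
We denote by $c$ the determinant class of a spin$^{c}$ structure.

\begin{Lemma}\label{Low} The following statements hold:
\begin{itemize}
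	\item $\pi_{j}J = 0$ for $j \leq 3$ and for $j = 5$;
	\item $\pi_{4}J \simeq \Z$ is generated by the class $\gamma$ of $\CP^{2}$, with $c$ the hyperplane class;
	\item $t(N) = \frac{1}{2}\langle p_{1}c, [N] \rangle = \frac{1}{2}\langle c^{3}, [N] \rangle$ defines an isomorphism $t: \pi_{6}J \rightarrow \Z$;
	\item the composition of $\delta$ with the map $J^{k+1}(X, H) \rightarrow H^{k+5}(X)$, induced by the lowest Postnikov section $J \rightarrow \Sigma^{4}H\Z$, is $\pm\St \circ \lambda$.
\end{itemize}
\end{Lemma}
\textbf{Proof:} The groups $\pi_{j}M$, for $0 \leq j \leq 6$, are $\Z, 0, \Z, 0, \Z^{2}, 0, \Z^{2}$ (\cite{Stong}, chap.\ XI). The map $\mu$ is surjective on homotopy groups, so $\pi_{*}J$ is its kernel. This gives the groups as stated.

The class $\gamma$ has signature $\sigma = 1$ and index $(c^{2} - \sigma)/8 = 0$. Hence it generates $\pi_{4}J$, and $\pi_{4}J \rightarrow \pi_{4}MSO$ is an isomorphism. In dimension $6$ the index is $(c^{3} - p_{1}c)/48$, so the two expressions for $t$ agree on $\pi_{6}J$. They are integers, because $c^{3} \equiv w_{2}^{3}$ mod $2$ and $\pi_{6}MSO = 0$. On a smooth quadric in $\CP^{4}$ we can take for $c$ the hyperplane class. Then $p_{1} = c^{2}$ and $c^{3} = 2$, so the index is $0$ and $t = 1$.

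Finally, the forgetful map $M \rightarrow MSO$ and $\lambda$ give a morphism from the fiber sequence of $\mu$ to that of $MSO \rightarrow H\Z$. Both fibers are $3$-connected, and we have just seen that the morphism is an isomorphism on their $\pi_{4}$. The last statement follows, since the first Postnikov invariant of $MSO$ is $\pm\St$. $\square$

\subsection{Removing the gauge bundle}

We need an auxiliary lemma, which adapts a construction of Conner and Floyd \cite{CF} to the twisted case.

\begin{Lemma}\label{ConnerFloyd} For any finite complex $X$, any $H$ and $k \leq 2$, the map $\mu: M^{k}(X, H) \rightarrow ku^{k}(X, H)$ is surjective.
\end{Lemma}
\textbf{Proof:} Since $h^{k}(X, H)$ is a natural direct summand of $h^{k+1}(X \times S^{1}, H)$, it is enough to consider $k = 2$. We can suppose $X$ connected.

Let $H$ first be a torsion class. A finite complex is, up to homotopy, a retract of the double of a regular neighborhood in euclidean space, so we can take $X$ to be a closed spin manifold. For $z \in ku^{2}(X, H)$ we have $u\kappa z = [V] - [V']$, where $V$ and $V'$ are $H$-twisted bundles \cite{BCMMS} of the same finite rank $r \geq 2$. The lines in $V^{*}$ form an ordinary fiber bundle $\pi: P \rightarrow X$ with fiber $\CP^{r-1}$. The dual $\eta$ of the tautological line is a $\pi^{*}H$-twisted line bundle, thus $\mathcal{N} = \eta \otimes \pi^{*}V'^{*}$ is an ordinary vector bundle.

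Let $Y$ be the zero set of a transverse section of $\mathcal{N}$, and $f = \pi\vert_{Y}$. Then $\dim Y = n - 2$, the stable bundle $\nu_{f}$ is complex, and $\eta$ trivializes $f^{*}H$. Hence $(Y, f, \eta)$ is an elementary brane. The Koszul formula gives, omitting the powers of $u$:
	\[f_{!}(\eta) = \pi_{!}\Bigl(\eta \otimes \sum_{j=0}^{r}(-1)^{j}\Lambda^{j}\mathcal{N}^{*}\Bigr) = \sum_{j=0}^{r}(-1)^{j}\Lambda^{j}V' \otimes \pi_{!}(\eta^{1-j}) = [V] - [V'] \; .
\]
In the last step we used $\pi_{!}(\eta) = V$, $\pi_{!}(1) = 1$ and $\pi_{!}(\eta^{-i}) = 0$ for $0 < i < r$. These identities hold in the $U(r)$-equivariant K-theory of $\CP^{r-1}$, where the Gysin map is the holomorphic Euler characteristic. They pass to $P$ by the associated bundle construction, under which central weight $i$ corresponds to the twist $iH$. As $\kappa$ is injective in degree $2$, the class $z$ is in the image of $\mu$.

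Let now $H$ be arbitrary. The group $J^{3}(X, H)$ is finitely generated, so it suffices to prove that $\delta z$ is divisible by every integer $s > 0$. Let $G$ be obtained from $J/s$ by killing the homotopy groups above $\dim X$. Then $J^{3}(X, H)/s$ injects in $G^{3}(X, H)$, and $\pi_{*}G$ is finite. Let $g: X' \rightarrow X$ be the homotopy fiber of the rationalized flux $X \rightarrow K(\Q, 3)$. We have that:
\begin{itemize}
	\item the fiber $K(\Q, 2)$ of $g$ is acyclic with finite coefficients, hence $g^{*}$ is an isomorphism on twisted $G$-cohomology;
	\item $X'$ is, up to homotopy, a countable increasing union of finite complexes $X'_{i}$. The groups $G^{*}(X'_{i}, g^{*}H)$ are finite, hence $G^{3}(X', g^{*}H) = \varprojlim G^{3}(X'_{i}, g^{*}H)$;
	\item $g^{*}H$ is a torsion class on each $X'_{i}$, hence $g^{*}\delta z$ vanishes there by the first part.
\end{itemize}
Thus $\delta z$ vanishes in $G^{3}(X, H)$, as required. $\square$

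\begin{Corollary}\label{Elementary} The connective charges of the branes of codimension $k$ form the subgroup $\mu M^{k}(X, H)$. Each of them belongs to an elementary brane.
\end{Corollary}
\textbf{Proof:} By the lemma, applied to $(Y, \tau_{f})$, we can write $\xi = \mu w$. Then $f_{!}(\xi) = \mu f_{!}(w)$. Conversely, every class of $M^{k}(X, H)$ is represented by an elementary brane. $\square$

\section{The Atiyah-Hirzebruch spectral sequence}

\subsection{Surviving classes}

The next lemma is the standard description of AHSS by connective covers.

\begin{Lemma}\label{Connective} We have $\kappa(ku^{k}(X, H)) = \F^{k}$. Moreover, a pair $(x, \alpha) \in H^{k}(X) \times \F^{k}$ has the form $(\lambda z, \kappa z)$ if and only if $x$ survives and $\{x\} = [\alpha]$.
\end{Lemma}
\textbf{Proof:} We omit the twist from the notation. The pair $(X, X^{k-1})$ has no cohomology below degree $k$, so $\kappa: ku^{k}(X, X^{k-1}) \rightarrow K^{k}(X, X^{k-1})$ is an isomorphism. The map $ku^{k}(X, X^{k-1}) \rightarrow ku^{k}(X)$ is surjective, because $ku^{k}(X^{k-1}) = 0$. This proves the first statement.

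On $(X^{k}, X^{k-1})$ the maps $\kappa$ and $\lambda$ identify $E^{k,\,0}_{1}$ with the cellular cochains. A cochain survives exactly when it extends to $K^{k}(X, X^{k-1})$, and the image in $K^{k}(X)$ of an extension represents the class it reaches (\cite{FS}, section 4.3). Therefore the surviving classes are those of the form $\lambda z$, and $\{\lambda z\} = [\kappa z]$. If $[\alpha] = \{\lambda z\}$, then $\alpha = \kappa z + u\kappa z_{1}$ with $z_{1} \in ku^{k+2}(X)$, and we replace $z$ by $z + uz_{1}$. $\square$

\paragraph{}Applied to a connective charge, the lemma gives \eqref{Direct} for any brane and any flux. Together with corollary \ref{Elementary}, it also translates our three statements:
\begin{equation}\label{Translation}
\begin{array}{ll}
	\textnormal{(A)} & \lambda\mu(M^{k}) + \lambda(\Ker\,\kappa) = \lambda(ku^{k}) \\
	\textnormal{(B)} & \lambda\mu(M^{k}) = \lambda(ku^{k}) \\
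	\textnormal{(C)} & \kappa\mu(M^{k}) = \kappa(ku^{k}) \; .
\end{array}
\end{equation}
All of them hold if $\mu$ is surjective in degree $k$.

\paragraph{Remark:} the splitting $h^{j}(X \times S^{1}, H) = h^{j}(X, H) \oplus h^{j-1}(X, H)$ is natural in $h$. By \eqref{Translation}, a counterexample to one of the statements for $(k, m)$ gives counterexamples for $(k+1, m)$ and $(k, m+1)$. Thus we need only the smallest ones.

\subsection{A computation at the prime 3}

The following lemma decides the borderline case $m = 19$. We put $\Z_{3^{\infty}} = \Q/\Z_{(3)}$.

\begin{Lemma}\label{Nineteen} $\widetilde{ku}_{18}(K(\Z_{3^{\infty}}, 1)) = 0$ and $\widetilde{ku}_{19}(K(\Z_{3^{\infty}}, 2)) = 0$.
\end{Lemma}
\textbf{Proof:} The first space has reduced homology only in odd degrees, whence the first equality. For the second one we localize everything at $3$. The Bockstein map $K(\Z_{3^{\infty}}, 2) \rightarrow K(\Z, 3)$ is an isomorphism in mod $3$ homology, and its source is rationally trivial. The reduced homology of its cofiber is therefore a single $\Q$ in degree $3$, and $\widetilde{ku}_{20}$ of the cofiber vanishes. Hence the torsion group $\widetilde{ku}_{19}(K(\Z_{3^{\infty}}, 2))$ injects in:
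	\[\Gamma = \widetilde{ku}_{19}(K(\Z, 3)) \; .
\]
We show that $\Gamma$ has no torsion. By \cite{Cartan}, in the range we need:
	\[H^{*}(K(\Z, 3), \Z_{3}) = \Lambda(\iota, x_{7}, x_{19}) \otimes \Z_{3}[y_{8}, y_{20}]
\]
with $x_{7} = P^{1}\iota$, $x_{19} = P^{3}x_{7}$, $y_{8} = Q_{0}x_{7}$ and $y_{20} = Q_{0}x_{19}$. In degrees from $4$ to $20$, the monomials are paired by $Q_{0}$, up to sign, as follows:
	\[x_{7} \mapsto y_{8} \qquad \iota x_{7} \mapsto \iota y_{8} \qquad x_{7}y_{8} \mapsto y_{8}^{2} \qquad \iota x_{7}y_{8} \mapsto \iota y_{8}^{2} \qquad x_{19} \mapsto y_{20} \; .
\]
Thus, up to degree $19$, the reduced homology is $\Z_{(3)}$ in degree $3$ and $\Z_{3}$ in degrees $7, 10, 15, 18, 19$. Only $H_{3}$, $H_{7}$, $H_{15}$ and $H_{19}$ can contribute to $\Gamma$. Since $Q_{1}x_{7}$ has degree $12$, it vanishes, and $Q_{1}(\iota x_{7}) = \pm x_{7}y_{8}$. Dually, $d_{5}: H_{15} \rightarrow H_{10}$ is injective. It follows that the $\Z_{(3)}$-submodule $\Gamma_{0}$ generated by $u^{8}[S^{3}]$ has index at most $9$ in $\Gamma$.

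Let $e: \Gamma \rightarrow \Q$ be defined by $e(z) = \langle \iota, \ch\,z \rangle$. It maps $\Gamma_{0}$ isomorphically to $\Z_{(3)}$. For $\eta$ the hyperplane bundle, let $\zeta \in ku_{18}(\CP^{9}) = K_{18}(\CP^{9})$ be such that $\langle (\eta - 1)^{j}, \zeta \rangle$ is $1$ for $j = 9$ and $0$ otherwise. From $c_{1}(\eta) = \sum_{j \geq 1}(-1)^{j-1}(\ch\,\eta - 1)^{j}/j$ we get $\langle c_{1}(\eta), \ch\,\zeta \rangle = \frac{1}{9}$. The map $\Sigma\CP^{9} \rightarrow K(\Z, 3)$ classifying the suspension of $c_{1}(\eta)$ then produces an element of $\Gamma$ with $e = \pm\frac{1}{9}$. Therefore:
	\[9 \,\geq\, [\Gamma : \Gamma_{0}] \,=\, \vert\Ker\,e\vert \cdot [e(\Gamma) : \Z_{(3)}] \,\geq\, 9\,\vert\Ker\,e\vert
\]
and $e$ is injective. $\square$

\subsection{Doubling}

A class in the image of a differential always survives, but it reaches zero, so it cannot contradict (A). We now turn such a class into one with non-zero charge.

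Let $k \geq 3$ and $n \geq 2k$. We choose a handle decomposition of $X$ with one $0$-handle, we call $X_{0}$ the union of the handles of index at most $k-3$, and we call $W$ the closure of its complement. Let $D$ be the double of $W$ and $\rho: D \rightarrow W \subset X$ the folding map. Then $D$ is a closed connected spin manifold, which we endow with the flux $\rho^{*}H$. For $k = 3$ it is the connected sum $X \# \overline{X}$.

Given a stable mod $3$ operation $\theta$ and $v \in H^{m - \deg\theta}(X, \Z_{3})$, we put, for $y$ of degree $k$:
	\[\chi(y) = \langle \theta(y) \cup \rho^{*}v, [D] \rangle \in \Z_{3} \; .
\]
Since $\rho$ has degree zero, $\chi$ vanishes on the classes pulled back from $X$.

\begin{Lemma}\label{Doubling} Let $x \in H^{k}(X)$ survive, and let $\langle \theta(x) \cup v, [X] \rangle \neq 0$. Then:
\begin{itemize}
	\item for $j \leq k$, the kernel of $\kappa$ in $ku^{j}(D, \rho^{*}H)$ consists of classes pulled back from $X$;
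	\item there is $z' \in ku^{k}(D, \rho^{*}H)$ such that $\chi(y) \neq 0$ for every surviving $y$ with $\{y\} = [\kappa z']$.
\end{itemize}
\end{Lemma}
\textbf{Proof:} The kernel of $\kappa$ is the image of $\overline{K}{}^{j-1}(D)$, the twists being understood. The pair $(D, W)$ has cells of dimension at least $k-2$, so $\overline{K}{}^{j-1}(D, W) = 0$. As $W$ is a retract of $D$, the folding map induces an isomorphism $\overline{K}{}^{j-1}(W) \simeq \overline{K}{}^{j-1}(D)$. The pair $(X, W)$ has cells of dimension at least $n-k+3$, so $\overline{K}{}^{j}(X, W) = 0$ and $\overline{K}{}^{j-1}(X) \rightarrow \overline{K}{}^{j-1}(W)$ is surjective. This proves the first point.

Let $x = \lambda z$. Since $ku^{k}(X_{0}) = 0$, we can lift $z$ to $\tilde{z} \in ku^{k}(X, X_{0}) = ku^{k}(W, \partial W)$. We define $z'$ by extending $\tilde{z}$ by zero on the second half of $D$. Then:
	\[\chi(\lambda z') = \langle \theta(\lambda\tilde{z}) \cup v, [W, \partial W] \rangle = \langle \theta(x) \cup v, [X] \rangle \neq 0 \; .
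\]
If $\{y\} = [\kappa z']$, lemma \ref{Connective} gives $y - \lambda z' \in \lambda(\Ker\,\kappa)$. By the first point, $\chi(y) = \chi(\lambda z')$. $\square$

\section{From AHSS back to the Gysin map}

\subsection{Vanishing flux}

\begin{Theorem}\label{Untwisted} Let $H = 0$, and let us fix $k, m \geq 0$.
\begin{itemize}
	\item Each of \textnormal{(A)} and \textnormal{(B)} holds for all $X$ of dimension $k+m$ if and only if $k \leq 8$ or $m \leq 19$.
	\item \textnormal{(C)} holds for all such $X$ if and only if $k \leq 6$, or $m \leq 19$, or both $k \leq 8$ and $m \leq 21$. In these cases $\mu$ is surjective in degree $k$.
\end{itemize}
\end{Theorem}
\textbf{Proof:} The groups in \eqref{Translation} are finitely generated, so we can prove the positive statements one prime $q$ at a time. For $q = 2$ the map $\mu$ has a section, by the Anderson-Brown-Peterson splitting (\cite{ABP}; \cite{Stong}, chap.\ XI). Let $q$ be odd.

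\paragraph{The range $m \leq 19$.} We work in homology. Let $BP \rightarrow MU_{(q)}$ be the Brown-Peterson summand, with $\pi_{*}BP = \Z_{(q)}[v_{1}, v_{2}, \ldots]$, $\deg v_{i} = 2q^{i} - 2$ and $v_{1} = [\CP^{q-1}]$. Multiplying by the powers of $[\CP^{1}]$ we obtain:
	\[R = \bigvee_{i=0}^{q-2} \Sigma^{2i}BP \longrightarrow M_{(q)} \overset{\mu}\longrightarrow ku_{(q)} \; .
\]
Since $\mu(v_{1}) = u^{q-1}$, the composition is surjective on homotopy groups and bijective below degree $2q^{2} - 2$. Its fiber $J'$ thus has homotopy only in even degrees, starting with $\Z_{(q)}$ in degree $2q^{2} - 2$. The summand $ku_{m}(pt)$ is in the image of $\mu$, and the obstruction to lifting $z \in \widetilde{ku}_{m}(X)_{(q)}$ to $R$ lies in $\tilde{J}'_{m-1}(X)$.

For $m \leq 19$ this group vanishes, unless $q = 3$ and $m = 17 + j$ with $j = 1, 2$. In these two cases it is $H_{j}(X, \Z_{(3)})$, naturally for all connected spaces. Suppose that the obstruction is not zero. Then it is detected by a homomorphism $H_{j}(X) \rightarrow \Z_{3^{\infty}}$, which is induced by a map $g: X \rightarrow K(\Z_{3^{\infty}}, j)$. Hence $g_{*}z$ has non-zero obstruction. But $g_{*}z = 0$ by lemma \ref{Nineteen}. Therefore $\mu$ is surjective.

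\paragraph{The ranges $k \leq 6$ and $k \leq 8$.} The space $BU\langle 6 \rangle$ classifying $ku^{6}$ has free homology concentrated in even degrees (\cite{Wilson}; \cite{AHS}, section 4), so it has a cell structure with only even cells. The fiber $J''$ of $MU_{(q)} \rightarrow ku_{(q)}$ has only even homotopy groups. It follows that $J''^{\,j}(BU\langle 6 \rangle) = 0$ for all odd $j$. Taking $j = 7$, the universal class lifts to $MU_{(q)}$, hence to $M_{(q)}$. Thus $\mu$ is surjective for $k = 6$, and for $k < 6$ by taking products with circles.

We now use the Adams splitting $ku_{(q)} \simeq \bigvee_{i=0}^{q-2}\Sigma^{2i}\ell$ \cite{Adams}. Since $q \geq 3$, the space classifying $\ell^{8}$ is a factor of $BU\langle 6 \rangle_{(q)}$. Taking $j = 9$, we see that the summand $\ell^{8}(X)$ of $ku^{8}(X)_{(q)}$ is in the image of $\mu$. The map $\lambda$ vanishes on the other summands. This proves (B) for $k = 8$, hence for $k \leq 8$.

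Finally, let $k \leq 8$, $m \leq 21$ and $z \in ku^{k}(X)$. By (B) we can write $z = \mu w + uz_{1}$, with $z_{1} \in ku^{k+2}(X)$. As $m - 2 \leq 19$, we have $z_{1} = \mu w_{1}$, and $z = \mu(w + [\CP^{1}]w_{1})$.

\paragraph{Failure of (A) for $(k, m) = (9, 20)$.} We use the familiar action of the Milnor operations on a product of lens spaces. Let $X = L^{19} \times L^{7} \times L^{3}$ and $v = a_{1}a_{2}a_{3}$. The cohomology of $X$ has torsion only at $3$. The class $x = \St(\beta v) \in H^{9}(X)$ is therefore $\pm d_{5}(\beta v)$, so it survives. Moreover:
	\[Q_{2}x = \pm Q_{2}Q_{1}Q_{0}(a_{1}a_{2}a_{3}) = \pm\det\begin{pmatrix} b_{1}^{9} & b_{2}^{9} & b_{3}^{9} \\ b_{1}^{3} & b_{2}^{3} & b_{3}^{3} \\ b_{1} & b_{2} & b_{3} \end{pmatrix} = \pm b_{1}^{9}b_{2}^{3}b_{3}
\]
because $b_{2}^{4} = b_{3}^{2} = 0$. Hence $\langle Q_{2}x \cup v, [X] \rangle \neq 0$, and lemma \ref{Doubling} applies with $\theta = Q_{2}$. By \eqref{ThomCondition}, $\chi$ vanishes on all densities. Thus no brane reaches the class $[\kappa z'] \in E^{9,\,0}_{\infty}(D)$.

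\paragraph{Failure of (C) for $(k, m) = (7, 22)$.} We keep the same $D$ and consider $\kappa(uz') \in \F^{7}$. Projecting $ku_{(3)} \simeq \ell \vee \Sigma^{2}\ell$ to the lowest homotopy group of the second summand, we get a map $\psi: ku \rightarrow \Sigma^{2}H\Z_{3}$. Since $H^{0}(ku, \Z_{3}) = \Z_{3}$, we can choose its sign so that $\psi(uz) = \lambda z$ mod $3$ for every $z$. Suppose that $\kappa(uz') = \kappa\mu w$. By lemma \ref{Doubling} the difference $\mu w - uz'$ is pulled back from $X$, hence:
	\[\chi(\psi\mu w) = \chi(\psi(uz')) = \chi(\lambda z') \neq 0 \; .
\]
This is impossible, because $Q_{2}\psi\mu$ belongs to $H^{19}(M, \Z_{3}) = 0$.

Products of these two examples with circles cover all the remaining pairs $(k, m)$. $\square$

\subsection{Generic flux}

We start from dimension $7$, where the first obstructions appear. If $H$ is a torsion class, we put $d = 0$ and $H_{0} = 0$. Otherwise, let $d > 0$ generate the subgroup $\langle H, H_{3}(X) \rangle$ of $\Z$, and let $H_{0} \in H^{3}(X)$ be any class such that $H - dH_{0}$ is torsion.

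\begin{Theorem}\label{DSix} Let $m = 7$, let $x \in H^{k}(X)$ be a surviving class and let $\alpha \in \F^{k}$ be any representative of $\{x\}$. The following statements are equivalent:
\begin{enumerate}
	\item $x$ is the density of a brane;
	\item there is an elementary brane with density $x$ and charge $\alpha$;
	\item $\St(x) = 0$ in $H^{k+5}(X)$ and $\langle x \cup P^{1}H_{0}, [X] \rangle = 0$ in $\Z_{3}$.
\end{enumerate}
\end{Theorem}
\textbf{Proof:} On a closed oriented $7$-manifold $Y$, Wu's formula mod $3$ states that $P^{1}$ acts on $H^{3}(Y, \Z_{3})$ as the multiplication by $p_{1}(Y)$ (see \cite{MS}, section 19). Thus, for any $f: Y \rightarrow X$ with $f_{*}(1) = x$:
\begin{equation}\label{Wu}
	\langle x \cup P^{1}H_{0}, [X] \rangle \equiv \pm\langle p_{1}(Y) \cup f^{*}H_{0}, [Y] \rangle \mod 3 \; .
\end{equation}
Clearly 2 implies 1. If 1 holds, by corollary \ref{Elementary} we can take the brane to be elementary. Then $\St(x) = 0$ by lemma \ref{Low}. Moreover $f^{*}H$, and hence $f^{*}H_{0}$, is a torsion class, so the right-hand side of \eqref{Wu} vanishes. This gives 3.

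Let us assume 3. By lemma \ref{Connective} the pair $(x, \alpha)$ comes from a connective class, whose Poincar\'e dual we call $z \in ku_{7}(X, H)$. We must lift $z$ to $M_{7}(X, H)$.

\paragraph{Lifting relative to a point.} We fix $x_{0} \in X$. As $H_{0}(X, x_{0}) = 0$, lemma \ref{Low} shows that $J_{6}(X, x_{0}, H)$ injects in $H_{2}(X, x_{0})$, where the obstruction to lifting $z$ becomes the dual of $\pm\St(x) = 0$. Hence the image $\bar{z}$ of $z$ in $ku_{7}(X, x_{0}, H)$ is of the form $\mu w$. The class $w$ is represented by a map $f: (W, N) \rightarrow (X, x_{0})$, with $N = \partial W$ and $\tau_{f}$ trivialized. The boundary $N$ is a spin$^{c}$ manifold with $\mu[N] = \partial\bar{z} = 0$. Thus $[N] \in \pi_{6}J$, and it is determined by the integer $t(N)$.

\paragraph{Computing $t(N)$.} The map $2W_{3}$ has a canonical null-homotopy, so the trivialization of $\tau_{f}$ gives a null-homotopy of $2f^{*}H$ on $W$. On $N$, where $f$ is constant, such a null-homotopy is a map $N \rightarrow K(\Z, 2)$, and this map is the determinant class up to sign. Therefore, for $\partial^{*}$ the coboundary of the pair:
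\begin{equation}\label{Stokes}
	2f^{*}H = \pm\partial^{*}c \in H^{3}(W, N) \; .
\end{equation}
Since $\pi_{6}MSO = 0$, we can complete $W$ to a closed oriented manifold $Y$, extending $f$ by the constant $x_{0}$. Then $f_{*}(1) = x$. Multiplying \eqref{Stokes} by $p_{1}(W)$ we find:
	\[t(N) = \pm\langle p_{1}(Y) \cup f^{*}H, [Y] \rangle = \pm d\,\langle p_{1}(Y) \cup f^{*}H_{0}, [Y] \rangle \; .
\]
By \eqref{Wu} and the hypothesis, $t(N)$ is a multiple of $3d$. In particular, it is zero if $d = 0$.

\paragraph{Removing the boundary.} If $d > 0$, we choose a closed connected oriented $3$-manifold $U$ and a map $g: U \rightarrow X$ with $\langle g^{*}H, [U] \rangle = d$, equal to $x_{0}$ on a disc. On the complement of the open disc every twist is trivial. Hence this complement defines a class $w_{3} \in M_{3}(X, x_{0}, H)$, and by \eqref{Stokes} its boundary is $S^{2}$ with $\langle c, [S^{2}] \rangle = \pm 2d$. For $\gamma$ as in lemma \ref{Low}, we have $\mu(\gamma w_{3}) = 0$ and:
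	\[t(\partial(\gamma w_{3})) = t(\CP^{2} \times S^{2}) = \textstyle\frac{1}{2} \cdot 3 \cdot (\pm 2d) = \pm 3d \; .
\]
Adding a multiple of $\gamma w_{3}$ to $w$, we obtain $\partial w = 0$ without changing $\mu w$.

In both cases $w$ now comes from a class $w' \in M_{7}(X, H)$. The difference $\mu w' - z$ comes from $ku_{7}(x_{0}) = 0$, which proves 2. $\square$

\paragraph{}We can now determine the range in which the converse holds for all fluxes.

\begin{Theorem}\label{Twisted} Let us fix $k, m \geq 0$. Each of \textnormal{(A)}, \textnormal{(B)} and \textnormal{(C)} holds for all $X$ of dimension $k+m$ and all $H$ if and only if $k \leq 2$ or $m \leq 6$. In these cases $\mu$ is surjective in degree $k$. For $(k, m) = (3, 7)$, either obstruction of theorem \ref{DSix} can make \textnormal{(A)} fail while the other one vanishes identically.
\end{Theorem}
\textbf{Proof:} The case $k \leq 2$ is lemma \ref{ConnerFloyd}. If $m \leq 6$, the cohomology of $X$ vanishes above degree $k+6$. By lemma \ref{Low}, $J^{k+1}(X, H)$ then injects in $H^{k+5}(X)$, and $\delta z$ is mapped to $\pm\St(\lambda z)$. This class is zero. For $m \leq 5$ the reason is that $H^{k+5}(X)$ has no torsion. For $m = 6$ it is Thom's result that $\St$ vanishes on $H^{k}$ of a closed oriented $(k+6)$-manifold (\cite{Thom}; \cite{CGU}, proposition 3.11). Hence $\mu$ is surjective.

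It remains to give the two examples with $(k, m) = (3, 7)$. On any $(X, H)$ we have $d_{3}(1) = \pm H$ \cite{AS}, so the class $x = H$ survives. We apply lemma \ref{Doubling} to it, obtaining $S = X \# \overline{X}$.
\begin{itemize}
	\item Let $X = L^{7} \times L^{3}$, $v = a_{1}a_{2}$, $H = \beta v$ and $\theta = Q_{1}$. Then $Q_{1}H = \pm b_{1}^{3}b_{2}$, so $\langle Q_{1}H \cup v, [X] \rangle \neq 0$. Every $y$ reaching $[\kappa z']$ has $\St(y) \neq 0$. The second obstruction vanishes, since the flux is a torsion class.
	\item Let $X = Sp(2)$, let $H$ generate $H^{3}(X)$, and let $v = P^{1}H$ and $\theta = 1$. Then $\langle H \cup P^{1}H, [X] \rangle \neq 0$ \cite{BHK}. The flux $\rho^{*}H$ on $S$ is primitive, so $\chi$ is exactly the second obstruction, and it is non-zero on every $y$ reaching $[\kappa z']$. The first obstruction vanishes, since $H^{*}(S)$ has no torsion.
\end{itemize}
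By theorem \ref{DSix}, (A) fails in both cases. Products with circles give all $k \geq 3$ and $m \geq 7$. $\square$

\subsection{Embedded world-volumes}

We return to the setting of \cite{FS}, in which branes are submanifolds, and we fix $n = 10$ and $k = 9 - p$. For $p = 9$ there is nothing to prove, since we can take $Y = S$.

\begin{Theorem}\label{Embedded} On closed spin ten-manifolds the following statements hold.
\begin{itemize}
	\item Let $p \leq 5$ and let $H$ be arbitrary. For every surviving $x \in H^{9-p}(S)$ and every representative $\alpha$ of $\{x\}$, there is an embedded elementary brane with density $x$ and charge $\alpha$.
	\item For each of $p = 6, 7, 8$ there are a pair $(S, H)$ and a class of $E^{9-p,\,0}_{\infty}$ which no embedded D$p$-brane reaches. For $H = 0$ this happens only when $p = 6$.
\end{itemize}
\end{Theorem}
\textbf{Proof:} For the first point, by theorem \ref{Twisted}, it is enough to show that every elementary brane $(Y, f, 1)$ with $m \leq 6$ is bordant to an embedded one. For $m \leq 4$ this follows from general position.

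For $m = 5$ we can make $f$ an immersion with finitely many transverse double points. Near each of them we replace the unit discs of $\mathbb{R}^{5} \times 0$ and $0 \times \mathbb{R}^{5}$ by the tube $\{(\cos\varphi \cdot y, \sin\varphi \cdot Oy)\}$, where $y \in S^{4}$ and $0 \leq \varphi \leq \frac{\pi}{2}$, and we smooth the corners. Here $O \in O(5)$ is chosen so that the orientations match. This is a $0$-surgery performed inside a ball, and the trivialization of $\tau_{f}$ extends over its trace.

Let $m = 6$. We put $T = M\Spin^{c}(4)$ and $Z = \Omega^{\infty}\Sigma^{4}M$. The stabilization $T \rightarrow Z$ is the map on the fibers of a map $\tilde{T} \rightarrow \tilde{Z}$ of fibrations over $K(\Z, 3)$, where $\tilde{T}$ is the fiberwise Thom space of $W_{3}: BSO(4) \rightarrow K(\Z, 3)$. A class of $M^{4}(S, H)$ is a lift of $H$ to $\tilde{Z}$. By transversality, it contains an embedded brane if it lifts further to $\tilde{T}$.

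\paragraph{The homology of $Z$.} The map $\mu$ gives a fibration $Z \rightarrow BSU$, with $7$-connected fiber $\Phi = \Omega^{\infty}\Sigma^{4}J$. For $0 < j \leq 10$ we have $H_{j}(\Phi) = H_{j-4}(J)$. By lemma \ref{Low}, $H_{8}(\Phi) = \Z$, $H_{9}(\Phi) = 0$, and there is an exact sequence:
	\[\pi_{6}J \longrightarrow H_{10}(\Phi) \longrightarrow H_{10}(K(\Z, 8)) = \Z_{2} \longrightarrow 0 \; .
\]
Let $s_{8}, s_{10} \in H^{*}(Z)$ be the universal classes $f_{*}(c^{2})$ and $f_{*}(c^{3})$. The class $s_{8}$ takes the value $1$ on $\gamma$, so it generates $H^{8}(\Phi)$. The class $s_{10}$ maps $\pi_{6}J$ isomorphically to $2\Z$. Its reduction mod $2$ is $\Sq^{2}s_{8}$, which is not zero on $\Phi$ because $\Phi \rightarrow K(\Z, 8)$ is $10$-connected. Hence $s_{10}: H_{10}(\Phi) \rightarrow \Z$ is an isomorphism.

By the Serre spectral sequence, up to degree $10$ the homology of $Z$ is free and even, and the reduced cohomology has the basis:
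	\[c_{2}\,; \qquad c_{3}\,; \qquad c_{4},\ c_{2}^{2},\ s_{8}\,; \qquad c_{5},\ c_{2}c_{3},\ s_{10} \; .
\]

\paragraph{Comparison with $T$.} The group $\Spin^{c}(4)$ consists of the pairs in $U(2) \times U(2)$ with equal determinant. Thus $H^{*}(B\Spin^{c}(4)) = \Z[c, a, e]$, where the half-spinor bundles have total Chern classes $1 + c + a + e$ and $1 + c + a$, and $e$ is the Euler class up to sign. The zero section identifies $\tilde{H}^{*}(T)$ with the ideal $(e)$. It pulls the K-theory Thom class back to the difference of the two bundles, whose total Chern class is $1 + e/(1 + c + a)$. The basis above is therefore mapped to:
	\[e\,; \qquad -ec\,; \qquad e(c^{2} - a),\ e^{2},\ \pm ec^{2}\,; \qquad e(2ac - c^{3}),\ -e^{2}c,\ \pm ec^{3} \; .
\]
These classes form a basis of $(e)$ in degrees $4, 6, 8$, and span a subgroup of index $2$ in degree $10$. By the relative Hurewicz theorem, the pair $(Z, T)$ is $9$-connected with $\pi_{10} = \Z_{2}$, and the same holds for $(\tilde{Z}, \tilde{T})$. On a $10$-manifold there is thus a single obstruction to the lifting. It is the pull-back of the image in $H^{10}(\tilde{Z}, \Z_{2})$ of the generator of $H^{10}(\tilde{Z}, \tilde{T}, \Z_{2}) = \Z_{2}$.

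\paragraph{The obstruction vanishes.} We write $w_{j} = w_{j}(\nu_{f})$ and $x = f_{*}(1)$. The Cartan formula gives the universal identity:
\begin{equation}\label{SqFour}
	\Sq^{4}\Sq^{2}x = f_{*}(w_{2}w_{4} + w_{3}^{2} + w_{2}^{3}) \; .
\end{equation}
Let us consider $o = f_{*}(w_{2}w_{4}) + x \cup \Sq^{2}x \in H^{10}(\tilde{Z}, \Z_{2})$. It vanishes on $\tilde{T}$, because for an embedding $w_{4} = f^{*}x$. On $\Phi$ we have $x = 0$ and $w_{3} = 0$, so by \eqref{SqFour} it restricts to $s_{10}$ mod $2$, which is not zero. Hence $o$ is the obstruction.

Since $S$ is spin, $w_{2}$ and $w_{3}$ are the Stiefel-Whitney classes of $Y$, and $f_{*}(w_{3}^{2} + w_{2}^{3}) = 0$ because $Y$ bounds. Thus on $S$:
	\[o = \Sq^{4}\Sq^{2}x + x \cup \Sq^{2}x \; .
\]
This expression is zero for every integral class of degree $4$ on a closed spin $10$-manifold, by a theorem of Landweber and Stong (\cite{LS}, corollary 1.2; see also \cite{CGU}, theorem 1.3). The first point is proved.

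\paragraph{The case $H = 0$.} Every class of degree $1$ or $2$ is dual to a submanifold with trivial or complex normal bundle. For $p = 6$ we have the known example of $Sp(2)$ \cite{BHK, ES}. Its spectral sequence degenerates, and the generator $x$ of $H^{3}$ has $x \cup P^{1}x \neq 0$, while this product vanishes on any integral combination of disjoint oriented submanifolds of codimension $3$.

\paragraph{The cases $p = 7, 8$ with flux.} For $k \leq 2$ no differential hits $H^{k}$, so we need a surviving class $x$ which is not the density of an embedded brane. Suppose that $x$ is such a density, and let us discard the components of rank zero. The flux is a torsion class on the other ones, since $0 = d_{3}(\rk\,\xi) = \pm\rk\,\xi \cdot \tau_{f}$. Rationally, we can then represent $H$ by a map which is constant on a closed tubular neighborhood of the brane, and $x$ by a map which is constant outside it. Hence the pair $(x, H)$ factors through a map:
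\begin{equation}\label{Wedge}
	S \longrightarrow K(\Q, k) \vee K(\Q, 3) \; .
\end{equation}
We construct compact spin $10$-manifolds $W$ on which $x$ survives and no such map exists. The double of $W$, with the classes pulled back by the folding map, is then the required $S$.

For $p = 8$, let $\sigma$ and $b$ be the two spheres of $S^{1} \vee S^{3}$, with dual classes $x$ and $H$. We attach a $4$-cell along $(\sigma - 1)^{2}b$, and we take for $W$ a thickening of this complex in $\mathbb{R}^{10}$. The inclusion of $S^{1} \vee S^{3}$ in $S^{1} \times S^{3}$ extends over the cell with degree zero, so $x \cup H = 0$ and $x$ survives. The group $\pi_{3}$ of the wedge \eqref{Wedge} is the group ring $\Q[\Q]$, an integral domain. The image of $b$ would be a non-zero element of it annihilated by $(\sigma - 1)^{2}$, which is impossible.

For $p = 7$, we start from the boundary connected sum of $S^{2} \times D^{8}$, $S^{3} \times D^{7}$ and $S^{4} \times S^{4} \times D^{2}$. We call $a, b, \iota_{1}, \iota_{2}$ its four spheres, and $\omega = [a, b]$ the Whitehead product. The classes $\iota_{1} - \omega$ and $\iota_{2} - \omega$ are represented by disjoint embedded $4$-spheres in the boundary. Their normal bundles are stably trivial of rank $5$, hence trivial, and we obtain $W$ by attaching two $5$-handles. Its reduced cohomology is $\Z$ in degrees $2, 3, 8$ and zero otherwise. Taking $x$ and $H$ dual to $a$ and $b$, the class $x$ survives for degree reasons. In $W$ we have $[\omega, \omega] = [\iota_{1}, \iota_{2}] = 0$.

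On the other hand, a map as in \eqref{Wedge} would send $a$ and $b$ to the standard generators of $\pi_{2}$ and $\pi_{3}$. The homotopy fiber of the inclusion of the wedge in the product is $\Sigma(K(\Q, 1) \wedge K(\Q, 2))$ \cite{Ganea}. This is a wedge of rational spheres, whose homotopy groups inject in those of $K(\Q, 2) \vee K(\Q, 3)$ and whose lowest sphere $S^{4}$ represents $[a, b]$. The Whitehead square of $S^{4}$ is rationally non-zero, which gives a contradiction. $\square$

\section{Conclusions and future perspectives}

The link \eqref{Direct} between the two classifications can be reversed in a range which we have determined exactly. Table \ref{Summary} shows the outcome for the critical superstring.

\begin{table}[h!]
	\centering
	\renewcommand{\arraystretch}{1.6}
	\begin{tabular}{|l|l|l|}
		\hline & $H = 0$ & Arbitrary $H$ \\ \hline
		World-volume mapped to $S$ & all $p$ & $p \neq 6$ \\ \hline
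		World-volume embedded in $S$ & $p \neq 6$ & $p \leq 5$ and $p = 9$ \\ \hline
	\end{tabular}
\caption{The values of $p$ for which every class of $E^{9-p,\,0}_{\infty}$ is reached by a D$p$-brane, on every closed spin ten-manifold.}\label{Summary}
\end{table}

For $p \leq 5$, a class survives if and only if it is dual to a submanifold satisfying the Freed-Witten condition. In this range the differentials, taken together, detect exactly the impossibility of cancelling that anomaly, and they impose no further condition. Every representative of the resulting class is moreover the Gysin charge of such a submanifold.

For D6-branes the flux changes the answer. When $H = 0$, Thom's condition $\beta P^{1}x = 0$ is enforced by $d_{5}$. When $H \neq 0$, it is not enforced by any differential, and a second condition appears, which involves the primitive part of the flux. Twisted K-theory thus contains D6-brane charges carried by no smooth D6-brane, whatever its gauge bundle and even if it is allowed to cross itself. Both obstructions are annihilated by $3$, so three times such a charge always belongs to a brane. This settles the topological side of the question on the role of the flux raised in \cite{ES}. We have not imposed the supergravity equations on our examples.

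\paragraph{}The following problems are not treated here:
\begin{itemize}
	\item finding a criterion, analogous to theorem \ref{DSix}, for a given class with $p = 6, 7, 8$ to come from an embedded brane;
	\item deciding whether the two exceptional D6-brane charges correspond to consistent boundary conditions on the world-sheet;
	\item finding the corresponding ranges for type I theory and for orientifolds.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F.~Adams, \emph{Lectures on generalised cohomology}, Lecture Notes in Math.\ 99, Springer, 1969.
\bibitem{ABP} D.~W.~Anderson, E.~H.~Brown and F.~P.~Peterson, \emph{The structure of the Spin cobordism ring}, Ann.\ of Math.\ 86 (1967).
\bibitem{ABG} M.~Ando, A.~J.~Blumberg and D.~Gepner, \emph{Twists of K-theory and TMF}, arXiv:1002.3004.
\bibitem{AHS} M.~Ando, M.~J.~Hopkins and N.~P.~Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent.\ Math.\ 146 (2001).
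\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc.\ Sympos.\ Pure Math.\ 3 (1961).
\bibitem{AS} M.~F.~Atiyah and G.~Segal, \emph{Twisted K-theory and cohomology}, arXiv:math/0510674.
\bibitem{BD} P.~Baum and R.~G.~Douglas, \emph{K homology and index theory}, Proc.\ Sympos.\ Pure Math.\ 38 (1982).
\bibitem{BHK} C.~Bohr, B.~Hanke and D.~Kotschick, \emph{Cycles, submanifolds, and structures on normal bundles}, Manuscripta Math.\ 108 (2002), arXiv:math/0011178 (the lens space example is in the first version).
\bibitem{BCMMS} P.~Bouwknegt, A.~L.~Carey, V.~Mathai, M.~K.~Murray and D.~Stevenson, \emph{Twisted K-theory and K-theory of bundle gerbes}, Comm.\ Math.\ Phys.\ 228 (2002).
\bibitem{CW} A.~L.~Carey and B.-L.~Wang, \emph{Thom isomorphism and push-forward map in twisted K-theory}, arXiv:math/0507414.
\bibitem{Cartan} H.~Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire H.~Cartan 7 (1954/55).
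\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, \emph{The relation of cobordism to K-theories}, Lecture Notes in Math.\ 28, Springer, 1966.
\bibitem{CS} P.~E.~Conner and L.~Smith, \emph{On the complex bordism of finite complexes}, Publ.\ Math.\ IH\'ES 37 (1969).
\bibitem{CG} D.~Crowley and M.~Grant, \emph{Immersed but not embedded homology classes}, arXiv:2412.15359.
\bibitem{CGU} D.~Crowley, M.~Grant and M.~Upmeier, \emph{Thom's theorem on realizability of six-dimensional homology}, arXiv:2612.26209.
\bibitem{DY} A.~Debray and M.~Yu, \emph{Adams spectral sequences for non-vector-bundle Thom spectra}, arXiv:2305.01678.
\bibitem{ES} J.~Evslin and H.~Sati, \emph{Can D-branes wrap nonrepresentable cycles?}, arXiv:hep-th/0607045.
\bibitem{F} F.~Ferrari Ruffino, \emph{Gysin map and Atiyah-Hirzebruch spectral sequence}, arXiv:0904.4103.
\bibitem{FS} F.~Ferrari Ruffino and R.~Savelli, \emph{Comparing two approaches to the K-theory classification of D-branes}, preprint SISSA 31/2008/FM-EP (2008).
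\bibitem{FW} D.~S.~Freed and E.~Witten, \emph{Anomalies in string theory with D-branes}, arXiv:hep-th/9907189.
\bibitem{Ganea} T.~Ganea, \emph{A generalization of the homology and homotopy suspension}, Comment.\ Math.\ Helv.\ 39 (1965).
\bibitem{GJS} M.~Grant, M.~Jung and B.~Schutte, \emph{On realisability of twisted homology}, arXiv:2607.24462.
\bibitem{HJ} F.~Hebestreit and M.~Joachim, \emph{Twisted Spin cobordism and positive scalar curvature}, arXiv:1311.3164.
\bibitem{HS} F.~Hebestreit and S.~Sagave, \emph{Homotopical and operator algebraic twisted K-theory}, arXiv:1904.01872.
\bibitem{JW} D.~C.~Johnson and W.~S.~Wilson, \emph{Projective dimension and Brown-Peterson homology}, Topology 12 (1973).
\bibitem{Kapustin} A.~Kapustin, \emph{D-branes in a topologically nontrivial B-field}, arXiv:hep-th/9909089.
\bibitem{LS} P.~S.~Landweber and R.~E.~Stong, \emph{A bilinear form for Spin manifolds}, Trans.\ Amer.\ Math.\ Soc.\ 300 (1987).
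\bibitem{MMS} J.~Maldacena, G.~Moore and N.~Seiberg, \emph{D-brane instantons and K-theory charges}, arXiv:hep-th/0108100.
\bibitem{MS} J.~W.~Milnor and J.~D.~Stasheff, \emph{Characteristic classes}, Princeton University Press, 1974.
\bibitem{MM} R.~Minasian and G.~Moore, \emph{K-theory and Ramond-Ramond charge}, arXiv:hep-th/9710230.
\bibitem{Stong} R.~E.~Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.
\bibitem{Thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment.\ Math.\ Helv.\ 28 (1954).
\bibitem{Wald} R.~Waldm\"uller, \emph{Products and push-forwards in parametrised cohomology theories}, arXiv:math/0611225.
\bibitem{Wang} B.-L.~Wang, \emph{Geometric cycles, index theory and twisted K-homology}, arXiv:0710.1625.
\bibitem{Wilson} W.~S.~Wilson, \emph{The $\Omega$-spectrum for Brown-Peterson cohomology, Part II}, Amer.\ J.\ Math.\ 97 (1975).

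\end{thebibliography}

\end{document}
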